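\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\RR{\mathcal{R}}\def\FF{\mathcal{F}}\def\MM{\mathfrak{M}}
\def\RCAo{\mathsf{RCA}_0^\omega}\def\ACAo{\mathsf{ACA}_0^\omega}
\def\ACA{\mathsf{ACA}_0}\def\Z{\mathsf{Z}}\def\WKL{\mathsf{WKL}}
\def\QFAC{\textup{\textsf{QF-AC}}}\def\IND{\mathsf{IND}}
\def\HBU{\mathsf{HBU}}\def\HBT{\mathsf{HBT}}
\def\PARA{\mathsf{PARA}}\def\META{\mathsf{META}}\def\PUNI{\mathsf{PUNI}}
\def\FC{\mathsf{FC}}\def\CC{\mathsf{CC}}\def\NCC{\mathsf{NCC}}
\def\CCf{\CC_{\mathrm{fin}}}\def\CCb{\CC_{\mathrm{bd}}}
\def\NFP{C\textup{-}\mathsf{NFP}_0}
\def\asa{\leftrightarrow}\def\eps{\varepsilon}
\DeclareMathOperator{\dom}{dom}

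\begin{document}
\title[Choice in the Reverse Mathematics of topology]{Choice in the Reverse Mathematics of topology\\ {\tiny partitions of unity, dimension, and paracompactness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In higher-order Reverse Mathematics, Sanders has split the Heine-Borel theorem for uncountable covers into weak K\"onig's lemma and the paracompactness of $[0,1]$, and likewise for the Urysohn identity and for partitions of unity. His base theories contain a choice axiom or a substitute for one. We prove these splittings from weaker assumptions and show that they need different amounts of choice. Given induction, partitions of unity need none. The Urysohn identity needs countable choice for singletons, and this yields a splitting over $\RCAo$ into four independent parts. For paracompactness, countable choice for finite sets suffices, while choice for sets of bounded size does not. For metacompactness the splitting fails even under $\QFAC^{1,1}$. Our main construction gives, for every $m\in\{1,2,\dots,\infty\}$, an $\omega$-model of $\Z_2^\omega$ in which $[0,1]$ is paracompact and has covering dimension exactly $m$.
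\end{abstract}

\maketitle

\section{Introduction}
Reverse Mathematics (RM) classifies theorems of ordinary mathematics by the axioms required to prove them; the standard reference is \cite{Simpson}. We work in Kohlenbach's \emph{higher-order} RM (\cite{Kohlenbach}), with base theory $\RCAo$, where uncountable covers can be treated directly.

\smallskip

The higher-order RM of dimension and paracompactness was initiated by Sanders in \cite{Sanders}. Let $\HBT$ be the Heine-Borel theorem for uncountable covers of $I=[0,1]$ by intervals. The main result of \cite{Sanders} is that $\RCAo+\QFAC^{1,1}$ proves the \emph{splitting}
\begin{equation}\label{split}
\HBT\asa[\WKL+P],
\end{equation}
where $P$ is either `$I$ is paracompact' or `$\dim I=1$'. The latter is the form taken there by the Urysohn identity for $I$. In \cite[\S3.4--3.5]{Sanders}, the axiom $\QFAC^{1,1}$ is traded for full induction $\IND$ plus either the comprehension axiom $(\kappa_0^3)$ or the neighbourhood function principle $\NFP$. Over these two theories, $P$ may also be the existence of partitions of unity. We know of no weaker base theory for \eqref{split} in the literature.

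\smallskip

The ideal statement would be that \eqref{split} needs no additional choice at all. We show that, given induction, this is true for partitions of unity and false for dimension and paracompactness. Let $\CC_k$, $\CCb$, and $\CCf$ be countable choice for sets of reals that are respectively of size at most $k$, of bounded size, and finite. All three are provable in $\mathsf{ZF}$. Our results on \eqref{split} are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
$P$ & sufficient over & insufficient over & Theorems\\
 & $\RCAo+\IND$ & $\Z_2^\omega+\IND$ & \\ \hline
partitions of unity & no choice & & \ref{puni}\\
$\dim I=1$ & $\CC_1$ & no choice & \ref{dimone}, \ref{expand}\\
$\dim I<\infty$ & $\CCb$ & any single $\CC_k$ & \ref{dimfin}, \ref{spectrum}\\
$I$ is paracompact & $\CCf$ & $\CCb$ & \ref{para}, \ref{spectrum}\\
$I$ is metacompact & & $\QFAC^{1,1}$ & \ref{meta}
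\end{tabular}
\end{center}

\noindent
Except in the third row, $\IND$ can be weakened to the axiom $\FC$ of finitely many choices, which follows from $\HBT$. Each of the three base theories from \cite{Sanders} proves $\FC+\CCf$, so we recover all the above versions of \eqref{split}.

\smallskip

Three further results deserve mention. First of all, $\RCAo$ alone proves
\[
\HBT\asa\big[\WKL+\FC+\CC_1+[\dim I=1]\big],
\]
and no conjunct follows from the other three (Corollary \ref{four}). Secondly, $\ACAo$ plus the paracompactness of $I$ and the Urysohn identity is conservative over $\ACA$, and is consistent with the failure of Cousin's lemma $\HBU$ (Corollary \ref{cons}). Thirdly, the covering dimension of $I$ can take \emph{any} value in $\{1,2,\dots,\infty\}$ in an $\omega$-model of $\Z_2^\omega$ (Theorem \ref{spectrum}).

\smallskip

Finally, we indicate which ideas are borrowed. The case distinction on $(\exists^2)$ is used as in \cite{Sanders}. Replacing countable choice by a principle provable in $\mathsf{ZF}$ is the theme of Normann and Sanders' paper \cite{NCC}, and choice for singletons is studied in \cite{robust}. The cover by `refuted' strings in Theorem \ref{puni} adapts the usual derivation of separation from compactness (\cite[IV.4.4]{Simpson}; see \cite{Plato} for higher types). Building a refinement in stages is classical; compare \cite[II.7.2]{Simpson}. Our models use Hunter's term construction (\cite{Hunter}), finite supports as in Cohen's model for the failure of choice (\cite{Jech}), and Normann and Sanders' application of Gandy selection (\cite{NIN,NINAC}).

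\section{Preliminaries}
\subsection{Higher-order Reverse Mathematics}
We use the notation of \cite[\S2]{Sanders}. Thus, $\ACAo$ is $\RCAo+(\exists^2)$, and $\Z_2^\omega$ adds for each $k$ a functional $S_k^2$ deciding $\Sigma^1_k$-formulas. An $\omega$-\emph{model} is a model whose natural numbers are standard; it satisfies $\IND$. We write $B(x,r)$ for $(x-r,x+r)$.

\smallskip

We use the following facts freely. If $\neg(\exists^2)$, then all functions $\N^\N\to\N$ and $\R\to\R$ are sequentially continuous (\cite[Prop.\ 3.7 and 3.12]{Kohlenbach}). If $(\exists^2)$, then Feferman's search operator $\mu$ exists, and arithmetical formulas with arbitrary parameters are equivalent to quantifier-free ones. In that case, a functional sends all codes of a real to one \emph{canonical} code, with which we identify the real. Finally, $\WKL$ provides a finite sub-cover for any \emph{sequence} of open intervals covering $I$ (\cite[IV.1]{Simpson}).

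\subsection{Some choice axioms}
A functional $Y$ determines a sequence of sets $A_n=\{f\in\N^\N:Y(f,n)=0\}$. A set is \emph{finite} if some finite sequence includes all its elements. It has \emph{size at most $k$} if there is no sequence of $k+1$ distinct elements of it.

\begin{defi}
The following axioms concern arbitrary sequences $(A_n)_{n\in\N}$ as above.
\begin{itemize}
\item $\FC$: if $A_n\neq\emptyset$ for all $n<k$, there is a finite sequence $(f_n)_{n<k}$ with $f_n\in A_n$.
\item $\CCf$: if all $A_n$ are finite and non-empty, there is $(f_n)_{n\in\N}$ with $f_n\in A_n$.
\item $\CC_k$: the same for non-empty sets of size at most $k$.
\item $\CCb$: $(\forall k\in\N)\CC_k$.
\end{itemize}
\end{defi}

To compare these with earlier axioms, let $A$ range over formulas of the form $(\exists f\in2^\N)(Y(f,\dots)=0)$. The axiom $(\kappa_0^3)$ provides a functional deciding such formulas. The principle $\NFP$ includes the implications
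\[
(\forall h^1)(\exists n)A(\overline hn)\to(\exists\Phi^2)(\forall h^1)A(\overline h\Phi(h)),
\]
while $\NCC$ from \cite{NCC} is $(\forall n)(\exists m)A(n,m)\to(\exists g^1)(\forall n)A(n,g(n))$.

\begin{lem}[$\RCAo$]\label{choice}
We have $\neg(\exists^2)\to\QFAC^{0,1}$. Each of $\QFAC^{0,1}$ and $\IND$ implies $\FC$. Each of $\QFAC^{0,1}$, $(\kappa_0^3)$, $\NFP$, and $\NCC$ implies $\CCf$.
\end{lem}
\begin{proof}
If $\neg(\exists^2)$, each non-empty $A_n$ has an eventually zero element by continuity, so $\QFAC^{0,0}$ applies. The claims about $\QFAC^{0,1}$ and $\IND$ are immediate, as is $(\kappa_0^3)\to\NCC$. To obtain $\NCC$ from $\NFP$, apply the latter to the formula $|\sigma|>0\wedge A(\sigma(0),|\sigma|-1)$ and put $g(n)=\Phi(\lambda i.n)-1$.

For $\NCC\to\CCf$ we may assume $(\exists^2)$ and, passing to graphs, $A_n\subseteq2^\N$. Use $\NCC$ to choose strings $\sigma_{n,k}$ of length $k$ with an extension in $A_n$. The strings extended by $\sigma_{n,k}$ for infinitely many $k$ form a tree without dead ends; let $f_n$ be its leftmost path. Then $f_n$ is in the closure of the finite set $A_n$, hence in $A_n$.
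\end{proof}

\subsection{Models of higher-order arithmetic}
We need a relativised form of the term models in \cite[Ch.\ 2]{Hunter}. Let $(N,\RR)$ be a model of $\ACA$, where $\RR$ consists of functions. For $f\in\RR$, put $(f)_n=\lambda i.f(\langle n,i\rangle)$. Call $F:\RR\to N$ \emph{amenable} if $\lambda n.F((f)_n)\in\RR$ for all $f\in\RR$. Arithmetically definable functionals are amenable. So are the functionals $S_k^2$ of $(N,\RR)$, if this is a model of $\Z_2$.

\smallskip

Given a set $\FF$ of amenable functionals, the \emph{simple terms} are generated from number variables and elements of $N$ by $+$, $\times$, and the following rules: form $f(t)$, where $f$ is a function variable or a parameter from $\RR$; form $F(\lambda n.t)$, where $F$ is in $\FF$ or arithmetical.

\begin{lem}\label{model}
There is a model $\MM(\RR,\FF)$ of $\ACAo$ with second-order part $(N,\RR)$, whose functionals with number and function arguments are exactly those defined by simple terms.
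\end{lem}
\begin{proof}
By induction and amenability, if the function variables of a simple term are given values in $\RR$, the resulting function of the number variables is in $\RR$.

Work in the full type hierarchy over the set $N$, extending our functionals by $0$ outside $\RR$. Let $T_\sigma$ be the set of values of closed $\lambda$-terms of type $\sigma$ built from the above constants. These constants have type level at most two. Hence, the long normal form of a closed term of level at most two is an abstraction of a simple term. In particular, $T_1=\RR$.

Let $\sim$ be equality on $T_0$, and put $a\sim b$ in $T_{\sigma\to\tau}$ if $ax\sim by$ whenever $x\sim y$ in $T_\sigma$. The constants and combinators are related to themselves, hence so are all elements of $T$. The quotient by $\sim$ is therefore an extensional type structure with combinators. It contains $\mu$ and the recursor $\mathbf R_0$, as these are arithmetical. Finally, $\mu$ yields $\QFAC^{1,0}$, and quantifier-free induction reduces to induction for sets in $\RR$.
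\end{proof}

A simple term $t(f,n)$ also defines a real function, sending the canonical code $f$ to the real coded by $\lambda n.t(f,n)$. Every real function in $\MM(\RR,\FF)$ arises in this way.

\section{Reverse Mathematics of topology}
We fix definitions and prove some lemmas in Section \ref{covers}. We then establish \eqref{split} for partitions of unity, dimension, and paracompactness, in that order.

\subsection{Introduction: covers and refinements}\label{covers}
As in \cite{Sanders}, a function $\psi:I\to\R$ determines the possibly empty intervals $I_y^\psi=B(y,\psi(y))$, and is a \emph{cover} if $(\forall x\in I)(\exists y\in I)(x\in I_y^\psi)$. The principle $\HBT$ states that for every cover $\psi$ there are $y_0,\dots,y_k\in I$ with $I\subseteq\bigcup_{i\le k}I_{y_i}^\psi$. Its restriction to positive $\psi$ is Cousin's lemma $\HBU$, which implies $\WKL$ (\cite{uncountable}).

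\smallskip

A \emph{refinement} of $\psi$ is a cover $\phi$ such that each member $I_y^\phi$ is contained in a member of $\psi$. It has \emph{order at most $k$} if no point of $I$ lies in $k+1$ members. It is \emph{point-finite} if each point of $I$ lies in only finitely many members. It is \emph{locally finite} if each point of $I$ has a neighbourhood meeting only finitely many members.

\begin{defi}
We consider the following statements.
\begin{itemize}
\item $\dim I\le m$: every cover has a refinement of order at most $m+1$.
\item $\PARA$: every cover has a locally finite refinement.
\item $\META$: every cover has a point-finite refinement.
\item $\PUNI$: for every cover $\psi$ there is a family $(\varphi_y)_{y\in I}$ of continuous functions $I\to[0,1]$, with locally finite supports and sum $1$, such that the support of $\varphi_y$ lies in $I_y^\psi$.
\end{itemize}
\end{defi}
Note that $\dim I\le0$ is false: a short member containing $0$ meets any member containing its right endpoint. Hence $\dim I\le1$ is the same as $\dim I=1$.

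\smallskip

One convention is needed. If $\neg(\exists^2)$, then every $\phi$ is continuous, so no cover indexed by $I$ is point-finite. As in the proofs in \cite{Sanders}, we therefore also admit \emph{sequences} of rational intervals as refinements. Likewise, we admit partitions of unity $(\varphi_n)_{n\in\N}$ that come with a sequence $(y_n)_{n\in\N}$ such that $I_{y_n}^\psi$ contains the support of $\varphi_n$. Given $(\exists^2)$, all our results hold with or without this convention.

\smallskip

Our first lemma stores a function in the centre of an interval.

\begin{lem}[$\ACAo$]\label{code}
Let $c_n\in I$ and $r_n>0$ be sequences of rationals. There is an injective functional $(n,f)\mapsto y_{n,f}\in I\setminus\Q$ with $|y_{n,f}-c_n|<r_n/10$, whose range and inverse are given by functionals.
\end{lem}
\begin{proof}
Choose strings $w_n$ such that every real with binary expansion extending $w_n$ is within $r_n/10$ of $c_n$. Let $y_{n,f}$ have the expansion $w_n01^{k_0}01^{k_1}0\cdots$, where $k_i=1+\langle n,i,f(i)\rangle$. This expansion is not eventually periodic. Its tail determines $n$, hence $w_n$, and hence $f$. The decoding is arithmetical.
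\end{proof}

Our second lemma is the basic step in all our constructions of refinements. Closed intervals may be single points.

\begin{lem}\label{patch}
Let $\mathcal J$ be a finite family of open intervals, no two sharing an endpoint. Let $C,K\subseteq I$ be finite unions of closed intervals with $K\subseteq\bigcup\mathcal J$, let $D\subseteq I$ be dense, and let $\delta>0$. We can add to $\mathcal J$ finitely many intervals, with distinct centres in $D$ and rational radii below $\delta$, such that:
\begin{enumerate}
\item each new interval meets $C$ and misses $K$;
\item the enlarged family covers $C$, and no two members share an endpoint;
\item each point of a new interval lies in at most two members.
\end{enumerate}
If $C$ is a point, at most one interval is added.
\end{lem}
\begin{proof}
The set $C\setminus\bigcup\mathcal J$ is a finite union of disjoint closed intervals $[u,v]$. Surround these by disjoint open intervals that miss $K$ and contain no endpoint from $\mathcal J$ outside $[u,v]$. A member of $\mathcal J$ meeting the interval around $[u,v]$ has right endpoint $u$ or left endpoint $v$. There is at most one of each kind.

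If $u=v$, add one short interval centred at $u$. Otherwise, let $h=(v-u)/L$ with $L$ large, and add $B(u+jh,2h/3)$ for $j\le L$. Only consecutive new intervals overlap, and they do so inside $(u,v)$. A small perturbation of the centres and radii gives the remaining requirements.
\end{proof}

We now dispose of the easy directions and of the case $\neg(\exists^2)$.

\begin{lem}[$\RCAo$]\label{easy}~
\begin{enumerate}
\item[(a)] $\HBT$ implies $\WKL$, $\FC$, $\PUNI$, $\PARA$, and $\dim I=1$.
\item[(b)] $\neg(\exists^2)$ implies $\PARA$, $\dim I=1$, and $\WKL\to\HBT$.
\item[(c)] Assume $(\exists^2)$ and $\FC$. If a sequence of members of a refinement of $\psi$ covers $I$, then $\psi$ has a finite sub-cover.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $\HBT\to\HBU\to\WKL$. Given a finite sub-cover, apply $\WKL$ to the rational intervals whose closure lies in one of its members. We obtain $L$ such that each $[\frac{i-1}L,\frac{i+1}L]$ with $i\le L$ lies in one of these members. The intervals $B(\frac iL,\frac1L)$ form a finite refinement of order two, and the associated tent functions form a partition of unity. Given $(\exists^2)$, both can be indexed by $I$, adding up the tent functions assigned to the same member.

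For $\FC$, we may assume $(\exists^2)$ by Lemma \ref{choice}. Let $A_0,\dots,A_k$ be non-empty, with $k\ge1$. Apply Lemma \ref{code} with $c_n=\frac nk$ and $r_n=\frac3{4k}$ for $n\le k$. The intervals $B(y_{n,f},r_n)$ with $n\le k$ and $f\in A_n$ form a cover, and only those with first index $n$ contain $c_n$. A finite sub-cover thus provides an element of each $A_n$.

(b) By continuity, the intervals $I_q^\psi$ with $q\in I\cap\Q$ cover $I$, whence $\WKL\to\HBT$. Enumerate the pairs $(C_n,\delta_n)$, consisting of a closed rational interval in $I$ and a positive rational, such that the closed $2\delta_n$-neighbourhood of $C_n$ lies in some $I_q^\psi$. The interiors of the $C_n$ relative to $I$ cover $I$. At step $n$, apply Lemma \ref{patch} to the intervals chosen so far, with $C=C_n$, $K=\bigcup_{i<n}C_i$, $D=I\cap\Q$, and $\delta=\delta_n$. All data are rational, so this is a recursion on natural numbers. The result is a refinement of order two. It is locally finite, as nothing added after step $n$ meets $C_n$.

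(c) Finitely many members of the sequence cover $I$. Use $\FC$ to choose for each a member of $\psi$ containing it.
\end{proof}

By Lemma \ref{easy}, to prove \eqref{split} it suffices to derive $\HBT$ under $(\exists^2)$, and we may assume that refinements are indexed by $I$.

\subsection{Partitions of unity}
A partition of unity has the same indices as the original cover. We can therefore test whether it uses a given interval, and this replaces countable choice.

\begin{thm}\label{puni}
The system $\RCAo$ proves $\HBT\asa[\WKL+\FC+\PUNI]$, and that $\HBT$ implies $\CC_1$.
\end{thm}
\begin{proof}
By Lemmas \ref{choice} and \ref{easy}, it suffices to derive $\CC_1$ and $\HBT$ from $(\exists^2)+\FC+\PUNI$.

\smallskip

First of all, suppose that $(A_n)_{n\in\N}$ is a sequence of singletons without a choice sequence. Say that $f$ \emph{refutes} a binary string $\sigma$ if for some $\langle n,i,j\rangle<|\sigma|$,
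\[
f\in A_n\quad\text{and}\quad\big[\sigma(\langle n,i,j\rangle)=1\asa f(i)\neq j\big].
\]
Extensions of refuted strings are refuted. Every $\alpha\in2^\N$ has a refuted initial segment, since otherwise it would code a choice sequence.

Let $C_\sigma$ be the closed interval of length $3^{-|\sigma|}$ with address $\sigma$ in the construction of the Cantor set. Let $c_\sigma$ be its midpoint, and put $r_\sigma=\frac23\cdot3^{-|\sigma|}$. By Lemma \ref{code}, there is $\psi$ whose non-empty members are:
\begin{enumerate}
\item[(i)] the open middle third of $C_\sigma$, with centre $c_\sigma$, for each $\sigma$;
\item[(ii)] the interval $B(y_{\sigma,f},r_\sigma)$, whenever $f$ refutes $\sigma$.
\end{enumerate}
The interval in (ii) contains $C_\sigma$, so $\psi$ is a cover. It extends less than $\frac14\cdot3^{-|\sigma|}$ beyond $C_\sigma$, so it contains $c_\tau$ only if $\tau$ extends $\sigma$.

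Take a partition of unity for $\psi$. We claim that all but finitely many $c_\sigma$ lie in an interval of kind (ii). If the partition is indexed by $\N$, then $\psi$ has a countable, hence a finite, sub-cover, and the claim follows. Otherwise, form the set $T=\{\sigma:\varphi_{c_\sigma}(c_\sigma)>0\}$. This set is finite, as local finiteness would fail at an accumulation point of $\{c_\sigma:\sigma\in T\}$. If $\sigma\notin T$, then $c_\sigma$ lies in a member with another centre. The middle thirds are disjoint, so that member is of kind (ii). This proves the claim.

Hence, for some $L$, all strings of length $L$ are refuted. However, $\FC$ provides $f_n\in A_n$ for $n<L$. The string of length $L$ recording the truth values of `$f_n(i)=j$' is not refuted, because the $A_n$ are singletons. This contradiction proves $\CC_1$.

\smallskip

Secondly, let $\psi$ be any cover. It suffices to find a countable sub-cover, so we may assume that its partition of unity is indexed by $I$. For each $q\in I\cap\Q$, there is exactly one finite sequence $y_0<\dots<y_l$ in $I$ such that the numbers $\varphi_{y_i}(q)$ are positive and add up to $1$. By $\CC_1$, we can enumerate all $y$ such that $\varphi_y$ is positive at some rational. By continuity, these are all $y$ with $\varphi_y\neq0$. The corresponding intervals $I_y^\psi$ cover $I$.
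\end{proof}

\subsection{The notion of dimension}
For a cover of order two, we can recognise the member that contains a given point and reaches furthest to the right. Choice for singletons is then enough.

\begin{thm}\label{dimone}
The system $\RCAo$ proves $\HBT\asa\big[\WKL+\FC+\CC_1+[\dim I=1]\big]$.
\end{thm}
\begin{proof}
The forward direction follows from Lemma \ref{easy} and Theorem \ref{puni}. For the reversal, assume $(\exists^2)$ and let $\phi$ be a refinement of order two of a given cover. If two members contain $1$, their traces on $I$ are nested and we discard a redundant one. Put $b_y=y+\phi(y)$. For $q\in I\cap\Q$, call $(y,z)\in I^2$ a \emph{witness for $q$} if $q\in I_y^\phi$ and
\[
\big[b_y>1\wedge z=y\big]\vee\big[b_y\le1\wedge b_y\in I_z^\phi\wedge q\notin I_z^\phi\big].
\]
A witness exists: among the at most two members containing $q$, take $I_y^\phi$ with $b_y$ largest. If $b_y\le1$, a member containing $b_y$ cannot contain $q$.

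For uniqueness, let $(y,z)$ be a witness and suppose $q\in I_{y'}^\phi$ with $y'\neq y$. We claim that $b_{y'}<b_y$. If $b_y>1$, this holds because only one member contains $1$. If $b_y\le1$ and $b_{y'}\ge b_y$, the points just left of $b_y$ would lie in the three distinct members with centres $y,y',z$. This proves the claim, so $y$ is unique. So is $z$: when $b_y\le1$, two members containing $b_y$ would share a point with $I_y^\phi$.

By $\CC_1$, there is a sequence of witnesses $(y_q,z_q)$. Given $x\in I$, take a member containing $x$ and a rational $q\in[0,x]$ in that member. By the claim, $x\in I_{y_q}^\phi$. Now apply Lemma \ref{easy}(c).
\end{proof}

The splitting also holds for every finite bound on the dimension.

\begin{thm}\label{dimfin}
For each $m\ge1$, the system $\RCAo+\FC+\CC_{m+1}$ proves that $\HBT\asa\big[\WKL+[\dim I\le m]\big]$. The system $\RCAo+\IND+\CCb$ proves that $\HBT\asa\big[\WKL+[\dim I<\infty]\big]$.
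\end{thm}
\begin{proof}
Assume $(\exists^2)$ and let $\phi$ be a refinement of order at most $m+1$. We show that for each $j\le m+2$ there is a sequence $\mathcal U_j$ of members of $\phi$ with the following property, where $Z_j=I\setminus\bigcup\mathcal U_j$:
\begin{quote}
every open interval that meets $Z_j$ contains a point of $I$ lying in $j$ distinct members of $\mathcal U_j$.
\end{quote}
Let $\mathcal U_0$ be empty. If $Z_j=\emptyset$, put $\mathcal U_{j+1}=\mathcal U_j$. Otherwise, the points $\min(Z_j\cap[q,1])$, for those rationals $q$ for which they exist, form a dense sequence in $Z_j$. This sequence is available in $\ACA$. Use $\CC_{m+1}$ to choose a member of $\phi$ around each of these points, and add the chosen members to $\mathcal U_j$ to obtain $\mathcal U_{j+1}$.

Let $V$ be an open interval meeting $Z_{j+1}\subseteq Z_j$. It contains a point $x$ of the dense sequence; let $J$ be the member chosen for $x$. Since $x\in Z_j$, the interval $J$ is not in $\mathcal U_j$, and $V\cap J$ contains a point of $I$ lying in $j$ members of $\mathcal U_j$. That point lies in $j+1$ members of $\mathcal U_{j+1}$.

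The bound on the order forces $Z_{m+2}=\emptyset$, and Lemma \ref{easy}(c) applies. The induction on $j$ is external for the first statement and uses $\IND$ for the second.
\end{proof}

\subsection{Paracompactness}
For a locally finite refinement, two applications of choice for finite sets are enough.

\begin{thm}\label{para}
The system $\RCAo+\FC+\CCf$ proves $\HBT\asa[\WKL+\PARA]$.
\end{thm}
\begin{proof}
Assume $(\exists^2)$ and let $\phi$ be a locally finite refinement. Use $\CCf$ to choose a member $J_q\ni q$ for each $q\in I\cap\Q$. The rationals of $I$ near a given $x\in I$ are covered by finitely many of the $J_q$, so $x$ is in the closure of one of them. Use $\CCf$ again to choose a member around each endpoint in $I$ of each $J_q$. The two sequences together cover $I$, and Lemma \ref{easy}(c) applies.
\end{proof}

\section{Limits on the base theory}
We turn to the negative results. As observed in \cite{NIN}, an injection $\iota:I\to\N$ refutes $\HBU$: finitely many of the intervals $B(x,2^{-\iota(x)-3})$ have total length at most $\frac12$.

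\subsection{Paracompactness without compactness}
We first show that \eqref{split} fails over $\RCAo$ for paracompactness and for the Urysohn identity. The idea is to build refinements whose centres can be recognised in the model but not enumerated.

\begin{thm}\label{expand}
Let $(N,\RR)$ be a countable model of $\ACA$ and let $\FF$ be a countable set of amenable functionals. There are amenable $\iota$ and $G$ such that, in $\MM(\RR,\FF\cup\{\iota,G\})$, $\HBU$ fails and every cover has a locally finite refinement of order at most two.
\end{thm}
\begin{proof}
List $\RR$ as $(f^k)_{k\in\omega}$, and call $Q_k=\{(f^k)_n:n\in N\}$ a \emph{small} set. Put $\iota(g)=\langle k,n\rangle$, where $k$ is least with $g\in Q_k$, and then $n$ is least with $g=(f^k)_n$. This functional is injective, so $\HBU$ will fail. It is amenable, since its restriction to $Q_k$ is arithmetical in $f^0,\dots,f^k$.

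\smallskip

We define $G$ in $\omega$ stages, giving a label to at most one real $a\in I$ at each stage. A label is a pair $(e,r)$, with $e\in\omega$ and $r$ a positive rational of the model; we then call $B(a,r)$ an \emph{$e$-interval}. The functional $G$ returns $1+\langle e,r\rangle$ on codes of such $a$, and $0$ elsewhere. At each stage, finitely many small sets are \emph{frozen}, meaning that no real coded in them may receive a new label. The unlabelled and unfrozen reals are dense by Cantor's diagonal argument. We also keep finite unions $K_e\subseteq I$ of closed intervals, covered by the current $e$-intervals, which later $e$-intervals must miss.

List as $(\psi_e)_{e\in\omega}$ the simple terms for real functions over $\FF\cup\{\iota,G\}$. List also the triples $(e,x,y)$ with $x,y\in I$ in the model. At stage $k$, freeze $Q_k$ and treat the $k$-th triple as follows.

Evaluate $\psi_e(y)$ using the current labels. The arguments passed to $G$ in this evaluation, over all subterms and all values of their number variables, lie in one small set. Freeze that set. By induction on subterms, the value $\psi_e(y)$ is now final. If $x\in I_y^{\psi_e}$, apply Lemma \ref{patch} to the $e$-intervals with $C=\{x\}$ and $K=K_e$. This ensures that $x$ lies in an $e$-interval, by adding at most one, contained in $I_y^{\psi_e}$ and with an unlabelled and unfrozen centre. Then add a sufficiently small closed neighbourhood of $x$ in $I$ to $K_e$.

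\smallskip

On each $Q_k$, the final $G$ is determined by finitely many labels, so $G$ is amenable. Suppose $\psi_e$ is a cover in the resulting model. Put $\phi(a)=r$ if $a$ has label $(e,r)$, and $\phi(a)=0$ otherwise. Then $\phi$ is in the model, and it is a refinement of $\psi_e$ of order at most two. It is locally finite because every point has a neighbourhood that is eventually included in $K_e$.
\end{proof}

\begin{cor}\label{cons}
The system $\ACAo+\PARA+[\dim I=1]+\neg\HBU$ is conservative over $\ACA$. The system $\Z_2^\omega+\IND+\PARA+[\dim I=1]$ does not prove $\HBU$.
\end{cor}
\begin{proof}
For the first claim, take $\FF=\emptyset$ and use the completeness theorem. For the second, take a countable $\omega$-model of $\Z_2$ and $\FF=\{S_k^2:k\in\omega\}$.
\end{proof}

\subsection{The possible dimensions of the unit interval}
Our main independence result is the following. Here $\dim I=\infty$ means that $\dim I\le m$ fails for all $m$.

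\begin{thm}\label{spectrum}
For every $m\in\{1,2,\dots,\infty\}$ there is an $\omega$-model of
\[
\Z_2^\omega+\HBU+\PARA+[\dim I=m]+(\forall k<m)\CC_k+\neg\HBT.
\]
\end{thm}
We again attach labels to centres. The centres are now mutually generic, so that a computation from some of them cannot detect whether the others are present.

\subsubsection{Atoms}\label{atoms}
Let $W$ be a countable model of a sufficiently large finite fragment of $\mathsf{ZFC}$, with natural numbers $N$. Let $M=W[H]$ be an extension by $\omega_1$ Cohen reals. Add to $M$ a generic $N$-indexed sequence of Cohen reals in $(0,1)$, and call its entries \emph{atoms}. For an externally finite set $s$ of atoms, let $\RR_s$ be the Baire space of $M[s]$. We have the following.
\begin{enumerate}
\item[(C1)] Every open interval in $I$ contains infinitely many atoms. Finitely many atoms outside $s$ are mutually generic over $M[s]$. Also, $\RR_s\cap\RR_t=\RR_{s\cap t}$.
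\item[(C2)] If $s\subseteq t$, then $(N,\RR_s)$ is an elementary substructure of $(N,\RR_t)$.
\end{enumerate}
Item (C1) consists of standard facts on product forcing (\cite{Jech}). For (C2), an element of $\RR_s$ lies in $W[H{\restriction}\alpha][s]$ for some $\alpha<\omega_1^W$. Both $M[s]$ and $M[t]$ are extensions of this model by $\omega_1$ Cohen reals. By weak homogeneity, they satisfy the same statements about the given element.

\smallskip

A \emph{labelling} is a map $\tau$ from a set of atoms to $N$. Let $\RR_\tau$ be the union of the $\RR_s$ with $s\subseteq\dom\tau$. By (C2), it is an elementary extension of each of them, and so a model of $\Z_2$. Let $G$ return $1+\tau(a)$ on codes of $a\in\dom\tau$, and $0$ elsewhere. The only atoms in $\RR_s$ are those in $s$. Hence, the restrictions of $G$ and $S_k^2$ to $\RR_s$ are definable in $M[s]$ from $\tau{\restriction}s$. In particular, these functionals are amenable, and we put $\MM_\tau=\MM(\RR_\tau,\{G,S_1^2,S_2^2,\dots\})$. Induction on terms gives:
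\begin{enumerate}
\item[(C3)] If a simple term has parameters in $\RR_s$, where $s\subseteq\dom\tau$, then its restriction to $\RR_s$ is defined in $M[s]$ from these parameters and $\tau{\restriction}s$, by a formula depending only on the term.
\end{enumerate}
Each $\MM_\tau$ satisfies $\Z_2^\omega$. It also satisfies $\HBU$. Indeed, by (C3), a positive function restricts to a cover in some $M[s]$, and a finite sub-cover found there still covers $I$ in $\MM_\tau$ by (C2).

\subsubsection{Conditions}
Fix $m$ and let $W$ be transitive. Fix a real $\gamma\in(0,1)$ lying in no $\RR_s$. Labels now code pairs $(e,r)\in\N\times\Q^+$, and an atom $a$ with label $(e,r)$ gives the \emph{$e$-interval} $B(a,r)$. By (C1), distinct atoms never give intervals with a common endpoint. Let $\phi_e$ send $a$ to $r$ if $a$ has label $(e,r)$, and all other reals to $0$. A labelling is \emph{thin} if, for each $e$, its $e$-intervals have order at most $m+1$. For $m=\infty$ this is no restriction.

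\smallskip

Let $\tau$ be a finite labelling and $\phi$ a term for a real function. If the parameters of $\phi$ are in $\RR_\tau$, the \emph{$\phi$-intervals of $\tau$} are the intervals $I_y^\phi$ of $\MM_\tau$; otherwise there are none. By (C3), they persist when $\tau$ is extended. List all such terms, with parameters in $\bigcup_s\RR_s$, as $\psi_1,\psi_2,\dots$. For $e\ge1$, the \emph{$e$-targets} of $\tau$ are its $\psi_e$-intervals. The \emph{$0$-targets} are $(-\infty,\gamma)$ and $(\gamma,\infty)$.

\smallskip

A \emph{condition} $p$ consists of a finite thin labelling $\tau_p$, a finite set $X$ of atoms, a rational $\eps>0$, and for each $e$ a finite union $K_e\subseteq I$ of closed intervals covered by the $e$-intervals. There are two kinds of moves.
\begin{itemize}
\item A \emph{promise} enlarges $X$ or some $K_e$, or decreases $\eps$.
\item An \emph{addition} gives a label $(e,r)$ to an unlabelled atom $a\notin X$. We require that $r<\eps$, that $B(a,r)$ misses $K_e$, and that the closure of $B(a,r)$ lies in an $e$-target of $\tau_p$.
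\end{itemize}
In both cases the result must be a condition. We write $p'\le p$, and call $p'$ an \emph{extension} of $p$, if $p'$ results from $p$ by finitely many moves.

\smallskip

For the next two lemmas, fix a condition $p$. Call $\tau$ \emph{reachable} if it is the labelling of a condition $p[\tau]$ obtained from $p$ by additions alone. If $p'\le p$, then $\tau_{p'}$ is reachable: just omit the promises.

A \emph{reserve} for a reachable $\tau$ is a finite labelling $\Gamma$ such that each of its labelled atoms can be added to $p[\tau]$, and $\tau\cup\Gamma$ is thin. In that case, for any $\Gamma'\subseteq\Gamma$, the labelling $\tau\cup\Gamma'$ is reachable and has $\Gamma\setminus\Gamma'$ as a reserve. We write $\tau+a$ for $\tau$ together with one labelled atom $a$.

\smallskip

The first lemma shows that a reserve of fewer than $m$ atoms can be kept available indefinitely.

\begin{lem}\label{shield}
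Let $\Gamma$ be a reserve for $\tau$ with $|\Gamma|<m$. There is $p'\le p[\tau]$ such that $\Gamma$ is a reserve for $\tau_{p''}$ whenever $p''\le p'$.
\end{lem}
\begin{proof}
First put the atoms of $\Gamma$ into $X$. For each $e$ occurring in $\Gamma$, let $C_e$ be the intersection of $I$ with the union of the closures of the $e$-intervals of $\Gamma$. Apply Lemma \ref{patch} to the $e$-intervals of $\tau$, with $C=C_e$, $K=K_e$, and unlabelled atoms outside $X$ as centres. Each of these closures lies in an $e$-target, so the new intervals are permitted additions if $\delta$ is small. Then add $C_e$ to $K_e$. This defines $p'$.

Let $p''\le p'$ and count the $e$-intervals of $\tau_{p''}\cup\Gamma$ at a point $x\in I$. If $x\notin C_e$, then $\Gamma$ contributes none, and there are at most $m+1$. If $x\in C_e$, no interval added after $p'$ contains $x$. If $x$ lies in one of the new $e$-intervals of $p'$, the count is at most $2+|\Gamma|\le m+1$. If not, the count is the same as for $\tau\cup\Gamma$. Hence $\tau_{p''}\cup\Gamma$ is thin. The atoms of $\Gamma$ are still unlabelled and their targets persist, so each can be added to $p[\tau_{p''}]$.
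\end{proof}

The second lemma shows that a set which is empty, but cannot be kept empty, can be given $m$ elements. Let $A$ be the zero set of a term with parameters in $\RR_{\tau_p}$, and let $A(\tau)$ be its interpretation in $\MM_\tau$. By (C3), we have $A(\tau)=A(\tau')\cap\RR_\tau$ whenever $\tau_p\subseteq\tau\subseteq\tau'$.

\begin{lem}\label{many}
Suppose that $A(\tau_p)=\emptyset$, and that every extension of $p$ has an extension $p''$ with $A(\tau_{p''})\neq\emptyset$. For each finite $k\le m$, there is a reachable $\tau$ with a reserve $\{a_1,\dots,a_k\}$ such that $A(\tau)=\emptyset$, while there are pairwise distinct $y_i\in A(\tau+a_i)$ for $1\le i\le k$.
\end{lem}
\begin{proof}
For $k=0$, take $\tau_p$. Suppose $\tau$ and $\Gamma$ work for some $k<m$. Take $p'$ from Lemma \ref{shield}, and $p''\le p'$ with $A(\tau_{p''})\neq\emptyset$. Among the moves from $p[\tau]$ to $p''$, consider the first that makes $A$ non-empty. It adds a labelled atom $a$ to some $\tau'\supseteq\tau$ with $A(\tau')=\emptyset$. Since $(\tau'+a)\cup\Gamma\subseteq\tau_{p''}\cup\Gamma$ is thin, $\Gamma+a$ is a reserve for $\tau'$. Each of its atoms makes $A$ non-empty when added to $\tau'$.

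Distinctness is automatic. If $y_i=y_j$ with $i\neq j$, this element lies in $\RR_\tau$ by (C1), contradicting $A(\tau)=\emptyset$.
\end{proof}

\subsubsection{The construction}
We now assemble the model.
\begin{proof}[Proof of Theorem \ref{spectrum}]
We build a descending sequence of conditions, visiting each of the following countably many tasks infinitely often. Let $p$ be the current condition. A task of the second or third kind is skipped unless the parameters of its term are in $\RR_{\tau_p}$.

\smallskip
\noindent\emph{Task 1, for $e\in\N$ and $x\in I\cap\bigcup_s\RR_s$.}
If $x$ lies in an $e$-target, use Lemma \ref{patch} with $C=\{x\}$ to ensure that $x$ lies in an $e$-interval. Then add a closed neighbourhood of $x$ in $I$ to $K_e$.

\smallskip
\noindent\emph{Task 2, for $k<m$ and a term defining sets $(A_n)_{n\in\N}$: satisfy this instance of $\CC_k$.}
If all $A_n(\tau_p)$ are non-empty, there is a choice sequence in $M[\dom\tau_p]$ by (C3). Otherwise, fix $n$ with $A_n(\tau_p)=\emptyset$. If there is $p'\le p$ such that $A_n$ is empty in all extensions of $p'$, pass to $p'$. If not, apply Lemma \ref{many} with $k+1$ and add the whole reserve, so that $A_n$ has $k+1$ distinct elements. In both of these cases the hypothesis of $\CC_k$ will be false.

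\smallskip
\noindent\emph{Task 3, for finite $k$ with $1\le k\le m$ and a term $\phi$: ensure that $\phi$ is not a refinement of $\phi_0$ of order at most $k$.}
Suppose first that there are $p'\le p$ and $x\in I\cap\RR_{\tau_{p'}}$ such that no extension of $p'$ has a $\phi$-interval containing $x$. Pass to $p'$; then $\phi$ will not be a cover. From now on, assume that there are no such $p'$ and $x$.

The closures of the finitely many $0$-intervals of $p$ miss $\gamma$. Choose a rational $q\in(0,\gamma)$ lying in none of them, and put $A=\{y\in I:q\in I_y^\phi\}$. If there is $y\in A(\tau_p)$, decrease $\eps$ so that no later interval is long enough to contain $I_y^\phi$. No present $0$-interval contains it either, and we are done.

Otherwise, Lemma \ref{many} yields $\tau$, a reserve $\Gamma=\{a_1,\dots,a_k\}$, and $y_1,\dots,y_k$. Renumber so that $I_{y_1}^\phi$ has the least right endpoint $b$. Note that $b\in\RR_{\tau+a_1}$, so $b\neq\gamma$. If $b>\gamma$, then $I_{y_1}^\phi$ contains rationals on both sides of $\gamma$ and lies in no $0$-interval. We pass to $p[\tau+a_1]$ and are done.

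Finally, suppose $b<\gamma$. Apply Lemma \ref{shield} to $\tau+a_1$ and its reserve $\{a_2,\dots,a_k\}$. By our assumption, the resulting condition has an extension $p''$ with a $\phi$-interval $I_y^\phi$ containing $b$. We have $y\neq y_1$ since $b\notin I_{y_1}^\phi$. For $i\ge2$, we have $y\neq y_i$, because $\RR_{\tau_{p''}}\cap\RR_{\tau+a_i}=\RR_\tau$ while $y_i\notin\RR_\tau$. Pass to $p[\tau_{p''}\cup\Gamma]$. A rational just left of $b$ now lies in the $k+1$ members with centres $y,y_1,\dots,y_k$. This completes the task.

\smallskip

Let $\tau$ be the union of the labellings in our sequence, and work in $\MM_\tau$. We know that $\Z_2^\omega+\HBU$ holds, and Task 2 gives $\CC_k$ for all $k<m$. If $\psi_e$ is a cover, then every point of $I$ eventually lies in an $e$-target. By Task 1, $\phi_e$ is then a locally finite refinement of $\psi_e$ of order at most $m+1$. Hence $\PARA$ and $\dim I\le m$ hold.

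Since $\gamma$ is not in the model, Task 1 also makes $\phi_0$ a cover. Finitely many $0$-intervals always miss a rational near $\gamma$, so $\HBT$ fails. By Lemma \ref{easy}(c), $\phi_0$ has no refinement given by a sequence. By Task 3, it has no refinement of any finite order $k\le m$. Thus $\dim I=m$.
\end{proof}

Taking $m=k+1$ shows that $\CC_k$ does not suffice for \eqref{split} when $P$ is finite-dimensionality. Taking $m=\infty$ shows that $\CCb$ does not suffice when $P$ is paracompactness.

\subsection{Finitely many choices}
We show that $\FC$ cannot be omitted from Theorems \ref{dimone} and \ref{para}. We use the models of Section \ref{atoms} and a familiar homogeneity argument.

\begin{lem}\label{homog}
Suppose $\tau$ labels all atoms, and each atom lies in a rational interval on whose atoms $\tau$ is constant. Let $A$ be the zero set of a term with parameters in $\RR_s$. If $A$ is finite and non-empty in $\MM_\tau$, then $A$ meets $\RR_s$.
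\end{lem}
\begin{proof}
A finite sequence including $A$ lies in some $\RR_{s\cup t}$, with $t$ disjoint from $s$. By (C3), some tuple of rational intervals around the atoms of $t$ forces over $M[s]$ that the term has a zero when these atoms carry their actual labels. Shrink the intervals so that $\tau$ is constant on each. By (C1), they contain a tuple $t'$ of distinct atoms outside $s\cup t$. Hence $A$ meets $\RR_{s\cup t'}$. Since $A\subseteq\RR_{s\cup t}$, it meets $\RR_s$.
\end{proof}

\begin{thm}\label{nofc}
The system $\Z_2^\omega+\CCf+\PARA+[\dim I=1]$ does not prove $\FC$.
\end{thm}
\begin{proof}
Let $W$ have nonstandard natural numbers, and let $\tau$ give all atoms the label $0$. Then $\MM_\tau$ satisfies $\CCf$, by Lemma \ref{homog}, (C3), and choice in $M[s]$. For nonstandard $k$, each interval $(\frac ik,\frac{i+1}k)$ with $i<k$ contains an atom. No $\RR_s$ contains a sequence choosing one from each, so $\FC$ fails.

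Let $\psi$ be a cover with parameters in $\RR_s$. Inside $M[s]$, define for $\ell\in N$ a set $E_\ell$ of rational open intervals as follows: $U\in E_\ell$ if, for some $j\le\ell$, some condition for adding $j$ further Cohen reals with label $0$ forces $U$ to lie in a member of $\psi$. This makes sense by (C3). If $\ell$ is standard, every such condition is met by actual atoms, so each $U\in E_\ell$ does lie in a member of $\psi$. Conversely, by the truth lemma, each point of $I$ lies in some $U\in E_\ell$ with $\ell$ standard.

Thus $E_\ell$ covers $I$ in $M[s]$ for all nonstandard $\ell$, and the least $\ell$ with this property is standard. Compactness in $M[s]$ now yields $L\in N$ such that each $B(\frac iL,\frac1L)$ with $i\le L$ lies in a member of $\psi$. These intervals form a finite refinement of order two.
\end{proof}

\begin{cor}\label{four}
Over $\RCAo$, none of $\WKL$, $\FC$, $\CC_1$, and $\dim I=1$ follows from the other three.
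\end{cor}
\begin{proof}
The system $\RCAo+\neg\WKL$ is consistent and proves $\neg(\exists^2)$. It therefore proves the other three statements by Lemmas \ref{choice} and \ref{easy}(b). For $\FC$, use Theorem \ref{nofc}. For $\CC_1$ and for $\dim I=1$, combine Theorem \ref{dimone} with Theorem \ref{spectrum} for $m=1$ and $m=2$ respectively.
\end{proof}

\subsection{Metacompactness}
Sanders asks in \cite[\S4]{Sanders} whether natural weakenings of paracompactness also yield equivalences with $\HBT$, or with weaker theorems. The most familiar weakening is metacompactness. It does not yield $\HBT$, even over the original base theory, although it is not provable in $\Z_2^\omega$ either.

\begin{thm}\label{meta}
The system $\Z_2^\omega+\IND+\QFAC^{1,1}+\META$ does not prove $\HBU$. The system $\Z_2^\omega+\IND$ does not prove $\META$.
\end{thm}
\begin{proof}
For the first claim, we use a variant of the model $\mathbf P$ from \cite{NIN,NINAC}. Let $F$ be a type two functional computing $\exists^2$, all $S_k^2$, and Skolem functions for true second-order arithmetic. `Computable' will mean Kleene computable in $F$. Let $\mathrm{Tot}$ be the set of indices of total computable functions $\{e\}:\N\to\N$. We use two theorems of Gandy (see \cite[Ch.\ VI]{Hinman} or \cite[\S5.4]{LN}).
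\begin{itemize}
\item \emph{Selection}: if $P(e,f)$ is semi-computable, there is a partial computable $\nu$ such that $P(\nu(f),f)$ holds whenever $(\exists e)P(e,f)$.
\item \emph{Stage comparison}: there is a well-ordering $\prec$ of $\mathrm{Tot}$ such that $\{d:d\prec e\}$ is computable uniformly in $e\in\mathrm{Tot}$.
\end{itemize}
Let $\RR=\{\{e\}:e\in\mathrm{Tot}\}$, an elementary substructure of true second-order arithmetic. Let $\FF$ consist of the restrictions to $\RR$ of those partial computable functionals that are defined on all of $\RR$. These are amenable and, by Kleene's substitution theorem, closed under simple terms. So $\MM(\RR,\FF)$ is an $\omega$-model of $\Z_2^\omega$ whose type two part is $\FF$. Selection for `$e\in\mathrm{Tot}\wedge Y(f,\{e\})=0$' yields $\QFAC^{1,1}$. Selection for `$e\in\mathrm{Tot}\wedge\{e\}=f$' yields an injection $\iota\in\FF$ with $\{\iota(f)\}=f$. Hence $\HBU$ fails.

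Given a cover, use $\QFAC^{1,1}$ to choose rationals $0<\rho(y)<2^{-\iota(y)}$ such that $B_y=B(y,\rho(y))$ lies in a member, for each $y\in I$. Say that $z$ \emph{precedes} $y$ if $\iota(z)\prec\iota(y)$. Put $\phi(y)=0$ if $B_y\subseteq B_z$ for some $z\in I$ preceding $y$, and $\phi(y)=\rho(y)$ otherwise. By stage comparison, we can list the predecessors of $y$ uniformly, so $\phi$ is in the model.

Given $x\in I$, let $z$ be first with $x\in B_z$. Then $\phi(z)=\rho(z)$, so $\phi$ is a refinement. Any other member $B_y$ of $\phi$ containing $x$ comes later, and so is not contained in $B_z$. Its length is therefore at least the distance from $x$ to $\R\setminus B_z$. As $\iota$ is injective, there are only finitely many such $y$. Thus $\META$ holds.

\smallskip

For the second claim, take $W$ transitive and $\gamma$ as before. Write $I\setminus\{\gamma\}$ as a union of non-degenerate closed rational intervals $D_j$ with disjoint interiors. Label all atoms in $D_j$ with one positive rational below the distance from $D_j$ to $\gamma$. Taking labels as radii gives a cover in $\MM_\tau$ without a finite sub-cover. Suppose it has a point-finite refinement $\phi$ with parameters in $\RR_s$. By Lemma \ref{homog}, each $x\in I\cap\RR_s$ lies in some $I_y^\phi$ with $y\in\RR_s$. Compactness in $M[s]$ gives a finite sub-cover of $\phi$, contradicting Lemma \ref{easy}(c).
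\end{proof}

\section{Conclusion}
Over the base theories of \cite{Sanders} and in the presence of $\WKL$, partitions of unity, the Urysohn identity, and paracompactness cannot be told apart from $\HBT$. We have shown that they separate once the additional axioms are removed. The difference lies in how many candidates remain when one tries to name a member of a refinement containing a given point: one for dimension one, boundedly many for finite dimension, and finitely many for paracompactness.

\smallskip

Two questions remain open. Firstly, for fixed $m\ge2$, the splitting for $\dim I\le m$ follows from $\CC_{m+1}$ and not from $\CC_{m-1}$; we do not know whether $\CC_m$ suffices, as it does for $m=1$. Secondly, we do not know whether $\FC$ can be omitted from Theorem \ref{puni}, that is, whether $\ACAo+\PUNI$ proves $\FC$.

\end{document}
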